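# Block Bootstrap Inference for Nonlinear Panel Data with Unspecified Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves the conjecture of Higgins and Jochmans (2025) that the moving block bootstrap reproduces the distribution of fixed effects estimators, including their incidental parameter bias, in nonlinear dynamic panel models. We derive a necessary and sufficient condition for consistency that also covers average effects. With $N$ independent units, $T$ periods, and nonvanishing bias coefficients, a valid block length exists if and only if $N=o(T^{5/3})$. We then propose normalized tapered weights that are valid whenever $N=o(T^3)$. Our analysis allows cross-sectional dependence, and an example shows that the condition we place on it cannot be dropped.

## 1 Introduction

Many economic choices respond to past outcomes. Fertility, for example, both affects and reacts to labor force participation. Panel data models for such choices are usually nonlinear and contain a fixed effect for each of $N$ units. Estimating these effects from $T$ periods biases the other estimates by a term of order $1/T$ (Neyman and Scott, 1948; Nickell, 1981). The bias depends on the feedback from outcomes to regressors, which researchers seldom wish to model.

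A bootstrap that reproduces this bias gives confidence intervals without a bias correction or a variance estimator. Higgins and Jochmans (2025) show that the moving block bootstrap (MBB), applied to entire cross sections, does so for the linear within-group estimator when $N/T$ has a finite limit. They conjecture that the same holds for nonlinear models at the level of generality of Hahn and Kuersteiner (2011).

We prove this conjecture. When the units are independent and $N=O(T)$, the MBB is consistent for every block length $q$ with $q\to\infty$ and $q/T\to0$. The result covers common parameters, average partial effects, and smooth moments of the fixed effects.

We also determine when the MBB stops working. It misses a part of the bias of relative size $1/q$, and its bias varies across bootstrap draws by a relative amount $\sqrt{q/T}$. Unless the coefficients of these errors vanish, consistency is equivalent to
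$$
\frac{N}{Tq^2}\to0\qquad\text{and}\qquad\frac{Nq}{T^2}\to0 .
$$
The two requirements are compatible exactly when $N=o(T^{5/3})$. To our knowledge, this threshold is new even for the linear autoregression.

We then modify the resampling weights so that the first error is much smaller and the second disappears. The modified bootstrap is consistent for all $N=o(T^3)$ and is still applied to the uncorrected estimator.

Both procedures remain valid under cross-sectional dependence when a certain quadratic term is nearly deterministic. We give a linear model with common shocks in which this condition fails and both are inconsistent.

**Paper organization.** Section 2 discusses earlier work. Sections 3 and 4 describe the model and the two bootstraps. Section 5 states the main results, Section 6 treats cross-sectional dependence, and Section 7 concludes. All proofs are in Appendix A.

## 2 Related studies

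The closest study is Higgins and Jochmans (2025), who build on Künsch (1989) and Gonçalves (2011). Gonçalves (2011) justifies the panel MBB in linear models under conditions that make the bias negligible. Higgins and Jochmans (2025) allow the bias to matter. Beyond the linear model, they report validity for the variance estimator in the many means problem. Their linear theorem allows polynomial mixing, whereas we assume geometric mixing, as Hahn and Kuersteiner (2011) do.

Other bootstraps capture the bias by using more structure. Gonçalves and Kaffo (2015) use the recursion of a linear autoregression. Kim and Sun (2016), Higgins and Jochmans (2024), and Xu, Miao, Dhaene, and Beyhum (2026) simulate from a fitted likelihood. Gong and Kim (2026) develop a block wild bootstrap for linear interactive effects models with strictly exogenous regressors. Resampling units requires no such structure but does not capture the bias (Galvao and Kato, 2014).

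A different approach removes the bias, either analytically (Hahn and Kuersteiner, 2011) or by the jackknife (Dhaene and Jochmans, 2015; Higgins, 2026). From this literature we take the expansion of an estimator in unit-level time averages, whose quadratic term carries the bias. See Hahn and Kuersteiner (2011) for common parameters and Okui and Yanagi (2019) for smooth functions of unit-level moments. We carry out this expansion under arbitrary time weights and without independence across units.

Tapered blocks are due to Künsch (1989) and Paparoditis and Politis (2001), and Shao (2010) uses them to weight an empirical measure. Our modification draws half as many blocks and standardizes the weights within each draw. The failure in Section 6 is a panel version of the failure of the bootstrap for degenerate quadratic statistics (Bretagnolle, 1983).

## 3 Settings

We observe $z_{it}$ for $i=1,\dots,N$ and $t=1,\dots,T$, where $z_{it}$ may include lagged variables. Let $\ell(z;\phi)$ be a criterion function. Its argument $\phi=(\theta,\alpha)$ ranges over a compact convex set $\Phi$ of fixed dimension. The true value for unit $i$ is $\phi_i=(\theta_0,\alpha_{i0})$, and we treat the effects $\alpha_{i0}$ as constants. For a known real function $m$, the parameter of interest is
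$$
\beta:=\frac1N\sum_{i=1}^N E\,m(z_{it};\phi_i).
$$
Taking $m=a^\top\theta$ gives a linear combination of the common parameters.

Let $w=(w_1,\dots,w_T)$ be nonnegative weights that sum to $T$. Let $(\hat\theta_w,\hat\alpha_{1,w},\dots,\hat\alpha_{N,w})$ be a measurable maximizer of
$$
\sum_{i=1}^N\sum_{t=1}^T w_t\,\ell(z_{it};\theta,\alpha_i)
$$
subject to $(\theta,\alpha_i)\in\Phi$ for all $i$, and define
$$
\hat\beta_w:=\frac1{NT}\sum_{i=1}^N\sum_{t=1}^T w_t\,m(z_{it};\hat\theta_w,\hat\alpha_{i,w}).
$$
The weights $w_t=1$ give the usual fixed effects estimators $\hat\theta$ and $\hat\beta$.

**Example 1.** In a dynamic logit or probit model, $\ell$ is the conditional log likelihood of one outcome and $m$ may be a partial effect. The law of the regressors given past outcomes is left unspecified.

**Example 2.** The common parameter may be absent. With $\ell=-|z-\alpha|^2/2$ and $m=m(\alpha)$, the parameter $\beta$ is a cross-sectional moment of the heterogeneous means $Ez_{it}$.

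## 4 Procedures

Choose a nonrandom block length $q$ and put $p:=\lfloor T/q\rfloor$ and $J:=T-q+1$. Let $I_1,\dots,I_n$ be independent and uniform on $\{0,\dots,J-1\}$, independently of the data. Given $\omega_1,\dots,\omega_q$, with $\omega_h:=0$ for other $h$, define
$$
V_t:=\sum_{k=1}^n\omega_{t-I_k},\qquad
\bar V:=\frac1T\sum_{t=1}^TV_t,\qquad
S^2:=\frac1T\sum_{t=1}^T(V_t-\bar V)^2 .
$$
The mean $\bar V=(n/T)\sum_h\omega_h$ is not random. We consider two choices of weights.

*Moving block bootstrap.* Take $n=p$, $\omega_h=1$, and $W_t:=V_t/\bar V$. This amounts to concatenating $p$ random blocks of $q$ cross sections. When $T=pq$, it is exactly the procedure of Higgins and Jochmans (2025).

*Normalized tapered block bootstrap (NTB).* Take $n=\lfloor p/2\rfloor$, $\omega_h=\sin(\pi h/q)$, and
$$
W_t:=1+\frac{V_t-\bar V}{S}.
$$
At most $T/2$ of the $V_t$ are nonzero, so the Cauchy–Schwarz inequality gives $S\ge\bar V$. The weights are therefore nonnegative. In every draw, their sample mean and sample variance both equal one.

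With either choice, inference proceeds as follows.

1. Draw $W$ and compute $\hat\beta^*:=\hat\beta_W$ and $\hat\theta^*:=\hat\theta_W$.
2. Repeat step 1 to obtain the quantiles $c^*_u$ of $\hat\beta^*-\hat\beta$.
3. Report $[\hat\beta-c^*_{0.975},\ \hat\beta-c^*_{0.025}]$ as a 95% confidence interval.

Let $P^*$ denote probability given the data. We call a bootstrap *consistent* if
$$
\sup_{y\in\mathbb R}\left|P^*(\hat\beta^*-\hat\beta\le y)-\Pr(\hat\beta-\beta\le y)\right|\stackrel p\longrightarrow0 .
$$

## 5 Asymptotic analysis for the bootstrap

Limits are taken as $T\to\infty$, and both $N$ and the law of the data may depend on $T$. Throughout the paper, the block length satisfies
$$
q\to\infty,\qquad q/T\to0 .
$$
The constants $0<c,C<\infty$ do not depend on $i$, $N$, or $T$ and may change between occurrences. We write $\|\cdot\|_k$ for the $L^k$ norm and $P_if:=Ef(z_{it})$. The symbol $\partial^k$ denotes the $k$-th derivative in $\phi$, evaluated at $\phi_i$ unless stated otherwise.

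### 5.1 Assumptions

**Assumption 1.** The process $\{(z_{1t},\dots,z_{Nt})\}_{t\in\mathbb Z}$ is strictly stationary, and $N\le CT^3$. For every set $\mathcal S$ of units, the strong mixing coefficient of $\{(z_{it})_{i\in\mathcal S}\}_t$ at lag $h$ is at most $C|\mathcal S|^Ce^{-ch}$.

**Assumption 2.** The functions $\ell$ and $m$ are respectively five and four times continuously differentiable on $\Phi$. They and all these derivatives are bounded on $\Phi$ by a function $M(z)$ with $P_iM^9\le C$.

**Assumption 3.** a) The ball of radius $c$ around $\phi_i$ lies in $\Phi$. b) For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $P_i\ell(\cdot;\phi_i)-P_i\ell(\cdot;\phi)\ge c_\varepsilon$ for all $i$, $T$, and $\phi\in\Phi$ with $|\phi-\phi_i|\ge\varepsilon$. c) The eigenvalues of $H_i:=-P_i\partial^2\ell$ are at least $c$.

These are conditions of the kind used by Hahn and Kuersteiner (2011), without their independence across units. Mixing coefficients are subadditive over independent processes (Bradley, 2005, Theorem 5.1). Hence the mixing condition holds for independent units that mix at a common geometric rate. It also holds when $z_{it}$ depends in addition on an independent, geometrically mixing common shock.

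We next define the linear part of the estimator. For an array $\eta=(\eta_i)_{i\le N}$, let $K\eta$ minimize
$$
\sum_{i=1}^N\left(\tfrac12u_i^\top H_iu_i-\eta_i^\top u_i\right)
$$
over arrays $u=(u_i)_{i\le N}$ whose $\theta$-components are all equal. The map $K$ is linear and symmetric. Put $\lambda:=K(P_i\partial m)_{i\le N}$ and
$$
\xi_t:=\frac1N\sum_{i=1}^N\left\{m(z_{it};\phi_i)-P_im+\lambda_i^\top\partial\ell(z_{it};\phi_i)\right\},\qquad
\sigma^2:=\sum_{j\in\mathbb Z}E\xi_0\xi_j,\qquad \tau:=\sigma\sqrt T .
$$
Thus $\tau$ is the first-order standard deviation of $T(\hat\beta-\beta)$.

**Assumption 4.** We have $\sigma\ge cT^{-2}$, $|E\xi_0\xi_j|\le C\sigma^2e^{-c|j|}$ for all $j$, and $\|\sum_{t=1}^h\xi_t\|_4\le C\sigma\sqrt h$ for all $h$.

The leading case is the following.

**Assumption 5.** The units are independent and $N\sigma^2\ge c$.

Under Assumptions 1–3, Assumption 5 implies Assumption 4 and $\tau\asymp\sqrt{T/N}$ (Lemma 3).

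### 5.2 Expansion of the weighted estimator

Let $X_{it}$ stack the centered values of $\partial^k\ell(z_{it};\phi_i)$ for $1\le k\le4$ and of $\partial^km(z_{it};\phi_i)$ for $0\le k\le3$. Let $X_t$ stack $X_{1t},\dots,X_{Nt}$. For a vector $x=(x_i)_{i\le N}$ of the same dimension, let $s_i$, $D_i$, and $g_i$ be the blocks of $x_i$ that correspond to $\partial\ell$, $\partial^2\ell$, and $\partial m$. With $u=Ks$, define the quadratic form
$$
Q(x):=\frac1N\sum_{i=1}^N\left\{\lambda_i^\top D_iu_i+\tfrac12(P_i\partial^3\ell)[\lambda_i,u_i,u_i]+g_i^\top u_i+\tfrac12u_i^\top(P_i\partial^2m)u_i\right\}.\tag{1}
$$
Write $Q(x)=x^\top Ax$ with $A$ symmetric. Let $\Gamma(j):=EX_0X_j^\top$ and $\gamma(j):=\operatorname{tr}(A\Gamma(j))$, and define
$$
b:=\sum_{j}\gamma(j),\qquad
b_q:=\sum_j\min\Big(\frac{|j|}q,1\Big)\gamma(j),\qquad
v^2:=\sum_{j,k}\big|\operatorname{tr}\big(A\Gamma(j)A\Gamma(k)\big)\big| ,
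$$
where the sums run over $\mathbb Z$. The incidental parameter bias is $b/T$. The quantity $b_q$ is the part of $b$ that is lost at the block boundaries, and $v$ controls the fluctuation of the quadratic term. Lemma 3 shows that $|\gamma(j)|\le Ce^{-c|j|}$ and $v\le C$, and that $v\le CN^{-1/2}$ for independent units.

For weights $w$, extended by zero outside $\{1,\dots,T\}$, let
$$
\rho_w(j):=\frac1T\sum_tw_tw_{t+j}.
$$

**Theorem 1.** *Suppose that Assumptions 1–3 hold. Let $W$ be nonnegative weights that are independent of the data, sum to $T$, and satisfy $T^{-1}\sum_tW_t^4=O_p(1)$. Then*
$$
T(\hat\beta_W-\beta)=\sum_{t=1}^TW_t\xi_t+\sum_j\rho_W(j)\gamma(j)+O_p(r),
$$
*where $r=v+T^{-1/2}$. If the units are independent, we may instead take $r=N^{-1/2}+T^{-1}$.*

The theorem explains why a block bootstrap captures the bias. The original sample has $\rho_w(j)\approx1$ and bias $b/T$. A bootstrap sample has $\rho_W(j)\approx2$, as does a half panel with $w_t=2\cdot\mathbf 1(t\le T/2)$. The bootstrap estimator is therefore biased by about $2b/T$ relative to $\beta$, and by about $b/T$ relative to $\hat\beta$. The proof conditions on the weights rather than on the data, so one argument handles both estimators.

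### 5.3 Moving block bootstrap

The accuracy of the approximation $\rho_W(j)\approx2$ determines whether the MBB is consistent. Define
$$
\Delta_q:=|b_q|+|b|\sqrt{q/T}.
$$

**Theorem 2.** *Suppose that Assumptions 1–4 hold and that $v+T^{-1/2}=o(\tau+\Delta_q)$. Then the MBB is consistent if and only if $\Delta_q/\tau\to0$.*

We always have $\Delta_q\le C(q^{-1}+\sqrt{q/T})\to0$. Under Assumption 5, $\tau$ is bounded away from zero when $N=O(T)$. This yields the conjecture of Higgins and Jochmans (2025). To state it for the vector $\theta$, define the symmetric matrix $\Sigma$ by $a^\top\Sigma a=N\sigma^2$ for $m=a^\top\theta$.

**Corollary 1.** *Suppose that Assumptions 1–3 hold, that the units are independent, and that $N=O(T)$. Then the MBB is consistent for every $\beta$ with $N\sigma^2\ge c$. If the eigenvalues of $\Sigma$ are bounded away from zero, then*
$$
\sup_{y}\left|P^*\big(\sqrt{NT}(\hat\theta^*-\hat\theta)\le y\big)-\Pr\big(\sqrt{NT}(\hat\theta-\theta_0)\le y\big)\right|\stackrel p\longrightarrow0,
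$$
*where the inequalities are coordinatewise.*

The next result gives the exact range of the MBB in wider panels.

**Corollary 2.** *Suppose that Assumptions 1–3 and 5 hold and that $|b|$ and $|\sum_j|j|\gamma(j)|$ are bounded away from zero. Then the MBB is consistent if and only if*
$$
N/(Tq^2)\to0\qquad\text{and}\qquad Nq/T^2\to0 .
$$
*Such a block length exists if and only if $N=o(T^{5/3})$, in which case $q=\lceil T^{1/3}\rceil$ is one.*

**Example 3.** Consider least squares in the stationary model $y_{it}=\alpha_{i0}+\theta_0y_{i,t-1}+\varepsilon_{it}$, with independent standard normal errors, $|\theta_0|<1$, and $\alpha_{i0}=0$. Take $m=\theta$. Up to errors of order $e^{-c|j|}/N$, equation (1) gives $\gamma(0)=0$ and $\gamma(j)=-(1-\theta_0^2)\theta_0^{|j|-1}/2$ for $j\ne0$. As $N\to\infty$,
$$
b\to-(1+\theta_0),\qquad \sum_j|j|\gamma(j)\to-\frac{1+\theta_0}{1-\theta_0}.
$$
Corollary 2 thus applies for every $\theta_0$.

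**Remark 1.** The condition $Nq/T^2\to0$ comes from random overlaps among the blocks, which make $\rho_W(0)$ vary across draws. The leading term of $T(\hat\beta^*-\hat\beta)$ in (3) below has variance
$$
\Big(\tau^2+\frac43\,b^2\frac qT\Big)(1+o(1)).
$$
This agrees with the simulations of Higgins and Jochmans (2025), where long blocks give conservative intervals in short panels.

### 5.4 Normalized tapered block bootstrap

The NTB has $\rho_W(0)=2$ in every draw, which removes the extra variance in Remark 1. The taper reduces the boundary error from order $q^{-1}$ to order $q^{-2}+T^{-1}$.

**Theorem 3.** *Suppose that Assumptions 1–4 hold, and let $r$ be as in Theorem 1. If $r+q^{-2}=o(\tau)$, then the NTB is consistent. In particular, under Assumptions 1–3 and 5, the NTB with $q\ge\sqrt T$ is consistent whenever $N=o(T^3)$.*

A single block length, such as $q=\lceil\sqrt T\rceil$, therefore works over the whole range. Near its upper end, the bias of $\hat\beta$ can exceed the standard deviation by a factor of almost $T$.

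## 6 Cross-sectional dependence

Both procedures give the same weight to all units at a given date, so they preserve dependence across units. Because $\Delta_q\to0$ and $v\le C$, Theorems 2 and 3 immediately give the following.

**Corollary 3.** *Suppose that Assumptions 1–4 hold, that $\tau\ge c$, and that $v=o(\tau)$. Then the MBB and the NTB are consistent. The last two conditions hold whenever $\tau\to\infty$.*

For instance, suppose that common shocks keep $\sigma$ away from zero. Then Assumption 4 follows from Lemma 1 and Minkowski's inequality, and $\tau\to\infty$. The researcher need not know which convergence rate applies.

Higgins and Jochmans (2025) suggest that the MBB remains valid under cross-sectional dependence because the bias keeps its form. The next theorem shows that a further condition is needed, even in a linear model.

**Theorem 4.** *There is a linear panel regression with $N=T$ that satisfies Assumptions 1–4 and has $\tau^2=8/9$ and $\Delta_q=0$, for which both the MBB and the NTB are inconsistent.*

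In this model, the common shocks leave the rate $\sqrt{NT}$ unchanged but keep the quadratic term random in the limit. Both bootstraps triple the unconditional variance of that term.

## 7 Conclusion

We have shown that the MBB reproduces the biased distribution of smooth fixed effects estimators without a model for the dynamics. For independent units with nonvanishing bias coefficients, its range is exactly $N=o(T^{5/3})$. Tapering and normalizing the weights extends validity to $N=o(T^3)$. These results follow from one expansion, in which the bias depends on the weights only through their lagged products.

**Future work.** Our assumptions exclude nonsmooth criteria and time effects. In nonlinear models, time effects add a bias of order $1/N$, which weights common to all units should not be expected to reproduce. A data-driven choice of $q$ and a finite-sample comparison of the two procedures also remain to be studied.

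## A Appendix: Proofs and technical lemmas

Section A.1 proves the theorems and corollaries from the lemmas in Section A.2. The symbols $O_p$, $o_p$, and $E$ refer to the joint law of the data and the weights. By Markov's inequality, an $o_p(1)$ term is also negligible under $P^*$, in probability. We write
$$
L^*:=\sum_{t=1}^T(W_t-1)\xi_t,\qquad \kappa:=\sum_h\omega_h^2 .
$$

### A.1 Proofs of theorems

#### A.1.1 Proof of Theorem 1

By conditioning on $W$, it suffices to prove the result uniformly over deterministic weights with $\sum_tw_t^4\le BT$, for each fixed $B$. Constants may depend on $B$. Put $x:=T^{-1}\sum_tw_tX_t$. Lemma 2 gives
$$
T(\hat\beta_w-\beta)=\sum_tw_t\xi_t+TQ(x)+TF(x)+O_p(T^{-1}),
$$
where $F$ is a cubic form.

The vector $\tilde x:=\sqrt Tx$ has mean zero and covariance matrix $\Omega:=\sum_j\rho_w(j)\Gamma(j)$. Hence $E[TQ(x)]=\sum_j\rho_w(j)\gamma(j)$, and
$$
\operatorname{Var}(TQ(x))=2\operatorname{tr}(A\Omega A\Omega)+\sum_{k,l,k',l'}A_{kl}A_{k'l'}\operatorname{cum}(\tilde x_k,\tilde x_l,\tilde x_{k'},\tilde x_{l'}).
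$$
The first term is at most $Cv^2$ because $0\le\rho_w(j)\le\rho_w(0)\le C$. Each cumulant is $O(T^{-1})$ by Lemma 1, and $\sum_{k,l}|A_{kl}|\le C$ by Lemma 2. The same lemmas give $E|TF(x)|\le CT^{-1/2}$. This proves the first claim.

Now let the units be independent. Two monomials in $x$ are then uncorrelated unless they involve a common unit. By the coefficient bounds in Lemma 2 and the moment bound in Lemma 1,
$$
\operatorname{Var}Q(x)\le CT^{-2}\sum_{l=1}^N[Q]_l^2\le\frac C{NT^2},\qquad
\operatorname{Var}F(x)\le CT^{-3}\sum_{l=1}^N[F]_l^2\le\frac C{NT^3}.
$$
Third moments of $x$ equal third cumulants, so Lemma 1 also gives $|EF(x)|\le CT^{-2}$. The second claim follows. ∎

#### A.1.2 Proof of Theorem 2

Let $r=v+T^{-1/2}$. Unit weights have $\rho_w(j)=(1-|j|/T)_+$, so Theorem 1 gives
$$
Y:=T(\hat\beta-\beta)-b=\sum_t\xi_t+O_p(r).\tag{2}
$$
We next apply Theorem 1 to the MBB weights, use Lemma 4.a, and subtract (2). With $Z:=\rho_W(0)-2$, this gives
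$$
Y^*:=T(\hat\beta^*-\hat\beta)-b=L^*+B^*+O_p(r),\qquad B^*:=bZ-\frac T{pq}b_q .\tag{3}
$$
By Lemma 4.a,
$$
EB^*=-\frac T{pq}b_q+O\Big(\frac{|b|}p\Big),\qquad \operatorname{Var}B^*=\Big(\frac43+o(1)\Big)\frac{b^2}p .
$$
Together with the fourth moment bound in that lemma, this yields
$$
c\Delta_q\le\|B^*\|_2\le\|B^*\|_4\le C\Delta_q .\tag{4}
$$

*Sufficiency.* If $\Delta_q=o(\tau)$, then $r=o(\tau)$ and $B^*=o_p(\tau)$. By Lemma 5, the law of $Y/\tau$ converges to $\mathcal N(0,1)$, and so does the conditional law of $Y^*/\tau$, in probability. Pólya's theorem gives consistency.

*Necessity.* Suppose that the MBB is consistent. Taking expectations shows that the Kolmogorov distance between the unconditional laws of $Y$ and $Y^*$ tends to zero.

The variable $B^*$ is a function of $W$, and $E(L^*\mid W)=0$. Therefore
$$
E(L^*+B^*)^2=E(L^*)^2+E(B^*)^2.\tag{5}
$$
Lemma 5 gives $\|L^*\|_4\le C\tau$ and, by uniform integrability, $E(L^*)^2/\tau^2\to1$. By (4) and (5), the $L^2$ and $L^4$ norms of $L^*+B^*$ are both of exact order $\tau+\Delta_q$. The Paley–Zygmund inequality then gives
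$$
\Pr\big(|L^*+B^*|\ge c(\tau+\Delta_q)\big)\ge c .\tag{6}
$$

Suppose that $\Delta_q/\tau\to\infty$ along a subsequence. There $r=o(\Delta_q)$, so (2) gives $Y=o_p(\Delta_q)$, and hence $Y^*=o_p(\Delta_q)$. This contradicts (3) and (6). Thus $\Delta_q=O(\tau)$ and $r=o(\tau)$.

It follows that $Y/\tau$, $Y^*/\tau$, and $(L^*+B^*)/\tau$ all converge in law to $\mathcal N(0,1)$. The last variable has bounded fourth moment, so its second moment tends to one. Now (5) gives $\|B^*\|_2=o(\tau)$, and (4) gives $\Delta_q=o(\tau)$. ∎

#### A.1.3 Proofs of Corollaries 1 and 2

Under Assumption 5, Lemma 3 gives Assumption 4, $\tau\asymp\sqrt{T/N}$, and $v/\tau=O(T^{-1/2})$.

For Corollary 1, we have $\tau\ge c$ and $\Delta_q\to0$, so Theorem 2 gives the first claim. For $m=a^\top\theta$, the bias coefficient is linear in $a$, say $b=a^\top\mathbf b$. The matrix $\Sigma$ is bounded, so every subsequence has a further subsequence along which $\Sigma\to\Sigma_0>0$. Consider
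$$
\sqrt{NT}(\hat\theta-\theta_0)-\sqrt{N/T}\,\mathbf b
\qquad\text{and}\qquad
\sqrt{NT}(\hat\theta^*-\hat\theta)-\sqrt{N/T}\,\mathbf b .
$$
By the sufficiency argument above, their projections on any fixed $a\ne0$ converge in law to $\mathcal N(0,a^\top\Sigma_0a)$, the second conditionally and in probability. Along a further subsequence, the conditional convergence holds almost surely for all rational $a$. This gives tightness and identifies both limits as $\mathcal N(0,\Sigma_0)$. The multivariate Pólya theorem proves the second claim, since the common shift does not affect the supremum.

For Corollary 2, we have $qb_q=\sum_j|j|\gamma(j)+o(1)$, so $\Delta_q\asymp q^{-1}+\sqrt{q/T}$. In particular $T^{-1/2}=o(\Delta_q)$, and Theorem 2 applies with
$$
\frac{\Delta_q^2}{\tau^2}\asymp\frac N{Tq^2}+\frac{Nq}{T^2}.
$$
If both terms tend to zero, so does $\{N/(Tq^2)\}(Nq/T^2)^2=N^3/T^5$. Conversely, both are $O(N/T^{5/3})$ for $q=\lceil T^{1/3}\rceil$. ∎

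#### A.1.4 Proof of Theorem 3

Lemma 4.b and the geometric decay of $\gamma$ give $\sum_j\rho_W(j)\gamma(j)=2b+O_p(q^{-2}+T^{-1})$. Both choices of $r$ are at least $T^{-1}$. Theorem 1 therefore yields (2) and
$$
T(\hat\beta^*-\hat\beta)-b=L^*+O_p(r+q^{-2}).
$$
Consistency follows from Lemma 5 and Pólya's theorem. Under Assumption 5 with $q\ge\sqrt T$, we take $r=N^{-1/2}+T^{-1}$ and obtain
$$
(r+q^{-2})/\tau\le C\big(T^{-1/2}+\sqrt{N/T^3}\big),
$$
which tends to zero when $N=o(T^3)$. ∎

#### A.1.5 Proof of Theorem 4

Let $(f_{1t},f_{2t})$ be independent over $t$ and uniform on the four points $(\pm1,0)$ and $(0,\pm1)$. Let $e_{1it}$ and $e_{2it}$ be independent symmetric signs, independent of these shocks. The regressor and the outcome are
$$
d_{it}=f_{1t}+e_{1it},\qquad y_{it}=f_{2t}+e_{2it}.
$$
Take $N=T$, $\ell=-(y-\theta d-\alpha)^2/2$, $m=\theta$, and $\Phi$ the unit disk. Then $\phi_i=0$ and $H_i=\operatorname{diag}(3/2,1)$, and Assumptions 1–3 hold.

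Since $f_{1t}f_{2t}=0$,
$$
\xi_t=\frac2{3N}\sum_{i=1}^N(f_{1t}e_{2it}+f_{2t}e_{1it}+e_{1it}e_{2it}).
$$
Given the common shocks, the summands are independent, bounded, and centered, with variance 2. Hence $\sigma^2=8/(9N)$, $\tau^2=8/9$, and Assumption 4 holds. Independence over time gives $\gamma(j)=0$ for $j\ne0$. Reversing the sign of every outcome preserves the law of the data and reverses the sign of $Q(X_0)$. So $\gamma(0)=0$ as well, and $\Delta_q=0$.

With probability tending to one, $\hat\theta_w$ is the weighted within-group estimator, both for unit weights and for either bootstrap. Its denominator is $3/2+o_p(1)$. Let bars denote weighted time averages. Independence of the signs across units gives
$$
\frac TN\sum_i\bar d_i\bar y_i=T\bar f_1\bar f_2+O_p(N^{-1/2}),
$$
and so
$$
T\hat\theta_w=\sum_tw_t\xi_t-\tfrac23T\bar f_1\bar f_2+o_p(1).
$$

The vectors $\zeta_t:=(\xi_t/\sigma,\sqrt2f_{1t},\sqrt2f_{2t})$ are independent and centered, with identity covariance matrix and bounded fourth moments. We have $\sum_t(W_t-1)=0$, and Lemma 4 gives $T^{-1}\sum_t(W_t-1)^2\stackrel p\to1$ and $T^{-1}\sum_tW_t^4=O_p(1)$. By Lyapunov's theorem conditional on $W$, the vector $T^{-1/2}\sum_t(\zeta_t,(W_t-1)\zeta_t)$ converges to six independent standard normal variables $G_0,G_1,G_2,G_0^*,G_1^*,G_2^*$. Unconditionally,
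$$
T\hat\theta\rightsquigarrow\tau G_0-\tfrac13G_1G_2,\qquad
T(\hat\theta^*-\hat\theta)\rightsquigarrow\tau G_0^*-\tfrac13(G_1^*G_2^*+G_1G_2^*+G_2G_1^*).
$$
These limits have variances $1$ and $11/9$. Consistency would force them to have the same law. ∎

### A.2 Technical lemmas

We use the inequality of Davydov (1968). If $U$ and $U'$ are measurable with respect to two $\sigma$-fields with strong mixing coefficient $a$, and $1/k+1/k'<1$, then
$$
|\operatorname{Cov}(U,U')|\le12\,a^{1-1/k-1/k'}\|U\|_k\|U'\|_{k'} .\tag{7}
$$

**Lemma 1.** *Suppose that Assumption 1 holds. Let $2\le k\le8$, and let each of $f_{1t},\dots,f_{kt}$ be a fixed centered function of one unit's observation at date $t$, with $L^9$ norm at most $C$. Then $|Ef_{10}f_{2j}|\le Ce^{-c|j|}$. For all deterministic real $w_t$,*
$$
\Big|\operatorname{cum}\Big(\sum_tw_tf_{1t},\dots,\sum_tw_tf_{kt}\Big)\Big|\le C\sum_t|w_t|^k,\qquad
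\Big\|\sum_tw_tf_{1t}\Big\|_8\le C\Big(\sum_tw_t^2\Big)^{1/2}.
$$

*Proof.* Let $h$ be the largest gap between consecutive ordered dates among $t_1,\dots,t_k$. If $h=0$, the cumulant of $f_{1t_1},\dots,f_{kt_k}$ is bounded by Hölder's inequality. Otherwise, replace the variables after that gap by an independent copy of their joint vector. The cumulant becomes zero. By (7), every joint moment changes by at most $Ce^{-ch}$, because at most eight units and eight factors are involved. Since a cumulant is a polynomial in these moments,
$$
|\operatorname{cum}(f_{1t_1},\dots,f_{kt_k})|\le Ce^{-ch}.
$$
This includes the covariance bound. With one date fixed, at most $C(h+1)^{k-1}$ configurations have largest gap $h$, so these cumulants are summable over the other dates. The inequality $|w_{t_1}\cdots w_{t_k}|\le k^{-1}\sum_l|w_{t_l}|^k$ now gives the cumulant bound. The last claim follows by writing the eighth moment in terms of cumulants and using $\sum_t|w_t|^k\le(\sum_tw_t^2)^{k/2}$. ∎

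For a polynomial $F$ in $x=(x_1,\dots,x_N)$, let $[F]$ be the sum of the absolute values of its coefficients. Let $[F]_l$ be the same sum over the monomials that contain a coordinate of $x_l$.

**Lemma 2.** *Suppose that Assumptions 1–3 hold. There is a cubic form $F$ such that, with $x=T^{-1}\sum_tw_tX_t$,*
$$
\hat\beta_w-\beta=\frac1T\sum_tw_t\xi_t+Q(x)+F(x)+O_p(T^{-2}),
$$
*uniformly over deterministic weights with $\sum_tw_t^4\le BT$, for each fixed $B$. Moreover, $|\lambda_i|\le C$, $[Q]+[F]\le C$, and $\max_l([Q]_l+[F]_l)\le C/N$.*

*Proof.* Write $\mathbb P_if:=T^{-1}\sum_tw_tf(z_{it})$ and $\hat u_i:=(\hat\theta_w,\hat\alpha_{i,w})-\phi_i$.

*Step 1: uniform consistency.* For functions $|f_i|\le M$, Lemma 1 and Markov's inequality give
$$
\Pr\Big(\max_i|(\mathbb P_i-P_i)f_i|>\varepsilon\Big)\le C\varepsilon^{-8}NT^{-4}\to0 .
$$
Hence $\max_i|x_i|=o_p(1)$, and $\max_i\mathbb P_iM\le C$ with probability tending to one. The function $\ell(z;\cdot)$ is $CM(z)$-Lipschitz, so applying the same bound on a finite net of $\Phi$ gives
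$$
\varepsilon_T:=\max_i\sup_{\phi\in\Phi}|(\mathbb P_i-P_i)\ell(\cdot;\phi)|=o_p(1).
$$

By the definition of the estimator, the average over $i$ of $P_i\ell(\cdot;\phi_i)-P_i\ell(\cdot;\phi_i+\hat u_i)$ is at most $2\varepsilon_T$. If $|\hat\theta_w-\theta_0|\ge\varepsilon$, every term is at least $c_\varepsilon$. Thus $\hat\theta_w-\theta_0=o_p(1)$.

With probability tending to one, $(\hat\theta_w,\alpha_{i0})\in\Phi$ for all $i$. Comparing $\hat\alpha_{i,w}$ with $\alpha_{i0}$ in the criterion of unit $i$ then gives
$$
P_i\ell(\cdot;\phi_i)-P_i\ell(\cdot;\phi_i+\hat u_i)\le2\varepsilon_T+C|\hat\theta_w-\theta_0| .
$$
Hence $\max_i|\hat u_i|=o_p(1)$. From now on we work on the event where $\max_i\mathbb P_iM\le C$ and $\max_i(|x_i|+|\hat u_i|)\le\varepsilon$, for a small fixed $\varepsilon$. The first-order conditions hold on this event.

*Step 2: the map $K$.* Let $G_i:=H_i^{\theta\alpha}(H_i^{\alpha\alpha})^{-1}$ and $\bar H:=N^{-1}\sum_i(H_i^{\theta\theta}-G_iH_i^{\alpha\theta})$. The eigenvalues of $\bar H$ are at least $c$, and $u=K\eta$ is given by
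$$
u^\theta=\bar H^{-1}\frac1N\sum_l(\eta_l^\theta-G_l\eta_l^\alpha),\qquad
u_i^\alpha=(H_i^{\alpha\alpha})^{-1}(\eta_i^\alpha-H_i^{\alpha\theta}u^\theta).\tag{8}
$$
Thus $|(K\eta)_i|\le C(|\eta_i|+N^{-1}\sum_l|\eta_l|)$, and in particular $|\lambda_i|\le C$. Put
$$
\delta_i:=|x_i|+\Big(\frac1N\sum_l|x_l|^4\Big)^{1/4}+T^{-1/2}.
$$
We have $(N^{-1}\sum_l\delta_l^4)^{1/4}\le2\delta_i$ for every $i$. Therefore, for $1\le k\le4$, the map $K$ sends arrays that are $O(\delta_i^k)$ uniformly in $i$ to arrays with the same property.

*Step 3: expansion.* The first-order conditions say that $K$ maps the array $(\mathbb P_i\partial\ell(\cdot;\phi_i+\hat u_i))_i$ to zero. Taylor's theorem gives
$$
\mathbb P_i\partial\ell(\cdot;\phi_i+u)=s_i-H_iu+\Pi_i(x_i,u)+O(|u|^4).
$$
Here $\Pi_i$ is a polynomial with bounded coefficients. Each of its monomials has degree at least two and contains a coordinate of $u$. Its quadratic part is $D_iu+\frac12(P_i\partial^3\ell)[\cdot,u,u]$. Since $K(H_i\hat u_i)_i=\hat u$, we obtain
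$$
\hat u=K\big(s_i+\Pi_i(x_i,\hat u_i)+O(|\hat u_i|^4)\big)_i .\tag{9}
$$
Let $R:=\max_i|\hat u_i|/\delta_i$. By (9) and Step 2, $R\le C+C\varepsilon R$. For small $\varepsilon$, this gives $\hat u_i=O(\delta_i)$.

Set $u^{[1]}:=Ks$. For $k=1,2$, obtain $u^{[k+1]}$ by deleting from $s_i+\Pi_i(x_i,u_i^{[k]})$ all terms of degree above $k+1$ in $x$ and then applying $K$. By Step 2, the part of $u_i^{[k]}$ of degree $j$ is $O(\delta_i^j)$, so the deleted terms are $O(\delta_i^{k+2})$. Also,
$$
|\Pi_i(x_i,u)-\Pi_i(x_i,u')|\le C\delta_i|u-u'|
$$
when $u$ and $u'$ are $O(\delta_i)$. Induction in (9) therefore yields
$$
\hat u_i=u_i^{[k]}+O(\delta_i^{k+1}),\qquad k=1,2,3 .
$$

Now expand $\mathbb P_im(\cdot;\phi_i+\hat u_i)$ to third order, substitute $u_i^{[3]}$, delete the terms of degree above three, and average over $i$. The error is $O(N^{-1}\sum_i\delta_i^4)$, which is $O_p(T^{-2})$ by Lemma 1. Because $K$ is symmetric,
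$$
\sum_i(P_i\partial m)^\top(K\eta)_i=\sum_i\lambda_i^\top\eta_i .
$$
The linear and quadratic parts are thus $T^{-1}\sum_tw_t\xi_t$ and $Q(x)$. We let $F$ be the cubic part.

*Step 4: coefficients.* Call an array $(F_i)$ of polynomials regular if $\max_i[F_i]\le C$ and $\max_l\sum_i[F_i]_l\le C$. Any fixed coordinate of $x_i$ forms a regular array. Regularity is preserved by sums and by multiplication by bounded constants. It is preserved by products because $[FF']_l\le[F]_l[F']+[F][F']_l$.

The average $\bar F$ of a regular array satisfies $[\bar F]\le C$ and $[\bar F]_l\le C/N$, so the constant array $(\bar F)$ is regular. By (8), $K$ preserves regularity. The forms $Q$ and $F$ are averages of arrays built by a fixed number of these operations and by deleting terms. This proves the bounds. ∎

**Lemma 3.** *Under Assumptions 1–3, $|\gamma(j)|\le Ce^{-c|j|}$ and $v\le C$. If the units are independent, then $v^2\le C/N$ and $\sigma^2\le C/N$. If in addition $N\sigma^2\ge c$, then Assumption 4 holds.*

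*Proof.* The entries of $\Gamma(j)$ are $O(e^{-c|j|})$ by Lemma 1, and $[Q]\le C$. This gives the first two bounds. Under independence, $\Gamma(j)$ is block diagonal, so
$$
|\operatorname{tr}(A\Gamma(j)A\Gamma(k))|\le Ce^{-c(|j|+|k|)}\sum_l[Q]_l^2\le Ce^{-c(|j|+|k|)}/N .
$$
In that case $\xi_t$ is an average of $N$ independent centered processes with bounded ninth moments. Lemma 1 gives $|E\xi_0\xi_j|\le Ce^{-c|j|}/N$. Expanding the fourth power over units gives $\|\sum_{t\le h}\xi_t\|_4\le C\sqrt{h/N}$. The remaining claims follow, using $N\le CT^3$ for the lower bound on $\sigma$. ∎

**Lemma 4.** *For both bootstraps, $T^{-1}\sum_tEW_t^4\le C$.*

*a) For the MBB, $Z=\rho_W(0)-2$ satisfies $EZ=O(1/p)$, $\operatorname{Var}Z=(4/3+o(1))/p$, and $\|Z-EZ\|_4\le Cp^{-1/2}$. For every $j$,*
$$
\rho_W(j)=2+Z-\frac T{pq}\min\Big(\frac{|j|}q,1\Big)-R_j,\qquad \|R_j\|_2\le C|j|^3T^{-1/2}.
$$

*b) For the NTB, $TS^2/(n\kappa)\stackrel p\to1$, and $E|\rho_W(j)-2|\le Cj^2(q^{-2}+T^{-1})$ for every $j$.*

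*Proof.* Each $V_t$ is at most a binomial variable with bounded mean, and $c\le\bar V\le1$. For the NTB we also have $S\ge\bar V$. This gives the first claim. We will also use
$$
0\le EV_t\le C\ \text{ for all }t,\qquad EV_t=\bar VT/J\ \text{ for }q\le t\le J .\tag{10}
$$

Let $\chi(d):=\sum_h\omega_h\omega_{h+d}$, so that $0\le\chi(d)\le q\mathbf 1(|d|<q)$ and
$$
\rho_V(j)=\frac1T\sum_{k,l}\chi(I_k-I_l+j).
$$
Separating the terms with $k=l$ and using (10) gives
$$
E\rho_V(0)=\frac{n\kappa}T+\Big(1-\frac1n\Big)\frac1T\sum_t(EV_t)^2=\frac{n\kappa}T+\bar V^2+O(1/p).\tag{11}
$$
Replacing $I_k$ by an independent copy changes $\rho_V(0)$ by at most $2q/T$ times the number of other blocks that meet the old or the new $k$-th block. That number has bounded fourth moment. The Doob martingale differences of $\rho_V(0)$ thus have $L^4$ norm at most $C/p$. Burkholder's and Minkowski's inequalities give
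$$
\|\rho_V(0)-E\rho_V(0)\|_4\le Cp^{-1/2}.\tag{12}
$$

a) Here $\chi(d)=(q-|d|)_+$, $\rho_W=\rho_V/\bar V^2$, and $n\kappa/T=\bar V=pq/T=1+O(1/p)$. The bounds on $EZ$ and $\|Z-EZ\|_4$ follow from (11) and (12).

For an even function $f$, we have the identity
$$
\operatorname{Var}\sum_{k\ne l}f(I_k-I_l)=2p(p-1)\operatorname{Var}f(I_1-I_2)+4p(p-1)(p-2)\operatorname{Var}E[f(I_1-I_2)\mid I_1].\tag{13}
$$
Since $\Pr(I_1-I_2=d)=(J-|d|)_+/J^2$, $\sum_d\chi(d)=q^2$, and $\sum_d\chi(d)^2=(2q^3+q)/3$,
$$
\operatorname{Var}\chi(I_1-I_2)=(2/3+o(1))\,q^3/T .
$$
The variable $E[\chi(I_1-I_2)\mid I_1]$ lies in $[0,q^2/J]$ and equals $q^2/J$ outside an event of probability $O(1/p)$. Its variance is therefore $O(q^4/(T^2p))$. By (13), $\operatorname{Var}Z=(4/3+o(1))q/T+O(p^{-2})$, as claimed.

Next let $\chi_j(d):=\chi(d)-\{\chi(d+j)+\chi(d-j)\}/2$. By symmetry in $(k,l)$,
$$
\rho_W(0)-\rho_W(j)=\frac1{T\bar V^2}\sum_{k,l}\chi_j(I_k-I_l).
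$$
The terms with $k=l$ contribute $\{T/(pq)\}\min(|j|/q,1)$, and we call the rest $R_j$. The function $\chi_j$ is bounded by $|j|$ and sums to zero. It vanishes unless $d$ is within $|j|$ of $-q$, $0$, or $q$. The probability $\Pr(I_1-I_2=d)$ differs from $1/J$ by at most $|d|/J^2$. Writing $\chi_j$ for $\chi_j(I_1-I_2)$, we obtain
$$
|E\chi_j|\le\frac{Cj^2(q+|j|)}{T^2},\qquad E\chi_j^2\le\frac{C|j|^3}T,\qquad |E[\chi_j\mid I_1]|\le\frac{Cj^2}T .
$$
Since $pq\le T$, these bounds and (13) give $|ER_j|\le C|j|^3/T$ and $\operatorname{Var}R_j\le Cj^4/T$.

b) We have $S^2=\rho_V(0)-\bar V^2$ and $n\kappa/T\ge c$, so (11) and (12) give the first claim. By construction $\rho_W(0)=2$, and hence
$$
0\le2-\rho_W(j)=\frac1{2T}\sum_{t\in\mathbb Z}(W_{t+j}-W_t)^2\le\frac{j^2}{2T}\sum_{t\in\mathbb Z}(W_{t+1}-W_t)^2 .
$$
For $1\le t<T$, the increment $|W_{t+1}-W_t|$ is at most $\pi/(qS)$ times the number of $k$ with $0\le t-I_k<q$. Its second moment is therefore $O(q^{-2})$. The two boundary terms $W_1^2$ and $W_T^2$ have bounded means. ∎

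**Lemma 5.** *Under Assumptions 1–4, $\sum_{t\le T}\xi_t/\tau\rightsquigarrow\mathcal N(0,1)$. For both bootstraps, the Kolmogorov distance between the conditional law of $L^*/\tau$ and $\mathcal N(0,1)$ is $o_p(1)$. For the MBB, $\|L^*\|_4\le C\tau$.*

*Proof.* Let $a_t$ be deterministic and supported on an interval of length $h$. Assumption 4 and summation by parts give
$$
\Big\|\sum_ta_t\xi_t\Big\|_2^2\le C\sigma^2\sum_ta_t^2,\qquad
\Big\|\sum_ta_t\xi_t\Big\|_4\le C\sigma\sqrt h\sum_{t\in\mathbb Z}|a_{t+1}-a_t| .\tag{14}
$$
Put $g_T:=\lceil(\log T)^2\rceil$. By Assumption 1, the mixing coefficient $\bar a$ of the whole panel at lag $g_T$ is smaller than every negative power of $T$ for large $T$.

For the first claim, split the dates into blocks of length $h=\lfloor\sqrt T\rfloor$ separated by gaps of length $g_T$. The omitted dates number $o(T)$ and contribute $o_p(\tau)$ by (14). By repeated use of (7), the characteristic function of the sum over the blocks differs from the product of the blocks' characteristic functions by $O(T\bar a)$. Each block sum has variance $h\sigma^2(1+o(1))$ and fourth moment $O(h^2\sigma^4)$. Lyapunov's theorem gives the claim.

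For the second claim, let $U_j:=\sum_h\omega_h\xi_{j+h}$ and $\bar U:=J^{-1}\sum_{j=0}^{J-1}U_j$. Since $n\bar U=\sum_t(EV_t)\xi_t$,
$$
\sum_{t=1}^T(V_t-\bar V)\xi_t=\sum_{k=1}^n(U_{I_k}-\bar U)+\sum_{t=1}^T(EV_t-\bar V)\xi_t .\tag{15}
$$
By (10) and (14), the last sum has variance $O(\sigma^2q)=o(\tau^2)$, and $E\bar U^2\le C\sigma^2T/n^2=o(\sigma^2q)$.

Both tapers lie in $[0,1]$, have total variation at most 2, and satisfy $\kappa\asymp q$. Hence $|\kappa-\chi(d)|\le2|d|$, and Assumption 4 and (14) give
$$
EU_j^2=\sum_d\chi(d)E\xi_0\xi_d=\kappa\sigma^2(1+O(1/q)),\qquad EU_j^4\le C\sigma^4q^2 .
$$
Also $\|U_j\|_8\le Cq$. We use the fourth moment bound for $|j-j'|\le q+g_T$ and (7) for the other pairs to obtain
$$
\operatorname{Var}\Big(\frac1J\sum_jU_j^2\Big)\le C\sigma^4q^2\,\frac{q+g_T}J+Cq^4\bar a^{1/2}=o(\sigma^4q^2),
$$
where the last step uses $\sigma\ge cT^{-2}$.

Given the data, the variables $U_{I_k}-\bar U$ are thus i.i.d. and centered, with variance $\kappa\sigma^2(1+o_p(1))$ and fourth moment $O_p(\kappa^2\sigma^4)$. By the Berry–Esseen theorem, their sum divided by $\sigma\sqrt{n\kappa}$ is conditionally asymptotically standard normal.

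Now $L^*$ equals (15) divided by $\bar V$ for the MBB and by $S$ for the NTB. In both cases the divisor is $\sqrt{n\kappa/T}\,(1+o_p(1))$, by $\bar V=n\kappa/T\to1$ for the MBB and by Lemma 4.b for the NTB. This proves the second claim.

Finally, conditional independence bounds the fourth moment of the first sum on the right of (15) by $3n^2E(U_{I_1}-\bar U)^4\le C\tau^4$. For the MBB, $t\mapsto EV_t$ is bounded and unimodal, so (14) bounds the $L^4$ norm of the second sum by $C\tau$. ∎
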